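\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main construction}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\OO}{\mathrm O}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Bilateral formulas from a common Gram block]{Bilateral
Christoffel--Geronimus--Uvarov formulas from a common Gram block}
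\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of Ma\~nas's determinant construction for
mixed-type orthogonality on algebraic supports under bilateral rational
matrix transformations. In suitable polynomial bases, the original and
the transformed Gram matrices are two borderings of one rectangular
block. A single product of block matrices then gives the existence
criterion, both normalized families and the reproducing kernel. The
order of the reduced determinant is read off from the size of the shared
block, and can always be taken no larger than in the original
construction. For spaces of degree $n$ and bounded dispersion on a
support of dimension $s$, with $k$ normalization conditions, it is at
most $k+\OO(n^{s-1})$, uniformly in the added mass.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

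Our aim is to prove, by a direct comparison of two Gram matrices, the
main theorem of Ma\~nas~\cite{Manas}. That theorem expresses the
orthogonal polynomials and the kernel of a rationally transformed
pairing through small determinants built from the original biorthogonal
system. We begin with its data.

Let $A\coloneqq\CC[x_1,\ldots,x_M]/I$, with $I$ any proper ideal, and
let $\beta$ be a complex bilinear pairing between rows
$f\in A^{1\times q}$ and columns $g\in A^{p\times1}$. This covers both
the balanced and the bivariate pairings of \cite{Manas}. Let $L_0,L_1$
and $R_0,R_1$ be square matrices over $A$, of orders $q$ and $p$, whose
determinants are not zero divisors. Then
$S_L\coloneqq L_1^{-1}L_0$ and $S_R\coloneqq R_0R_1^{-1}$ are invertible
over the total ring of fractions of $A$. The transformed pairing is
\begin{equation}\label{eq:pairing}
 \hb(f,g)\coloneqq\widetilde\beta(fS_L,S_Rg)+\nu(f,g).
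\end{equation}
Here the \emph{rational extension} $\widetilde\beta$ is a bilinear
extension of $\beta$ to spaces containing all the rational vectors that
occur. The \emph{homogeneous mass} $\nu$ is a bilinear pairing with
$\nu(fL_1,R_1g)=0$ for all $f,g$.

Lists of rows are stacked vertically and lists of columns horizontally,
so that $\beta(\ff,\bg)$ is a Gram matrix. Two finite-dimensional spaces
form a \emph{normal} pair if their Gram matrix is invertible. We fix an
original pair $E\subset A^{1\times q}$, $H\subset A^{p\times1}$ of
dimension $N$, normal for $\beta$, with dual bases
$\beta(b_i,a_j)=\delta_{i,j}$. For target spaces
$X\subset A^{1\times q}$ and $Y\subset A^{p\times1}$ there are three
problems. In each of them $m\coloneqq r+k$.
\begin{itemize}
\item[(R)] Given $\dim X=r$, $\dim Y=m$, $k>0$ and a linear map
$\lambda:Y\to\CC^k$, find a list $\widehat a$ of $k$ columns in $Y$ with
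$\hb(X,\widehat a)=0$ and $\lambda(\widehat a)=I_k$.
\item[(L)] Given $\dim X=m$, $\dim Y=r$, $k>0$ and a linear map
$\lambda:X\to\CC^{1\times k}$, find a list $\widehat b$ of $k$ rows in
$X$ with $\hb(\widehat b,Y)=0$ and $\lambda(\widehat b)=I_k$.
\item[(K)] Given $\dim X=\dim Y=r$ and $k=0$, decide whether $X,Y$ is
normal for $\hb$. If so, find the reproducing kernel
$\hK(P,Q)\coloneqq\bg(P)\hb(\ff,\bg)^{-1}\ff(Q)$, where $\ff,\bg$ are
any bases and $P,Q$ are independent copies of the variables.
\end{itemize}

To state the orders, let $F_jA$ be the space of classes of polynomials
of degree at most $j$, with $F_jA=0$ for $j<0$, and put
\[
 H_A(j)\coloneqq\dim F_jA,\qquad
 \omega(n)\coloneqq\max_{j\le n}\bigl(H_A(j)-H_A(j-1)\bigr).
\]
Choose a basis of $A^{1\times q}$ in which every $(F_jA)^{1\times q}$ is
spanned by an initial segment. The spans $E_N$ of its first $N$ vectors
form a \emph{degree-ordered flag}; the column flag $H_N$ is defined
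likewise. We say that $X,Y$ have \emph{degrees} $n_L,n_R$ and
\emph{dispersion at most $\Delta$} if
\begin{equation}\label{eq:dispersion}
 \begin{gathered}
 (F_{n_L-\Delta}A)^{1\times q}\subset X\subset(F_{n_L}A)^{1\times q},\\
 (F_{n_R-\Delta}A)^{p\times1}\subset Y\subset(F_{n_R}A)^{p\times1}.
 \end{gathered}
\end{equation}
Members of degree-ordered flags satisfy this with $\Delta=1$. Spaces
given by component degree bounds satisfy it when the bounds on each side
differ by at most $\Delta$.

\begin{maintheorem}
In each of the three problems, the original dual bases, together with
rational moments, mass values and the normalization, determine reduced
square matrices $T$ with the following properties.
\begin{enumerate}
\item[(i)] Problem \textup{(R)} or \textup{(L)} is uniquely solvable
exactly when $\det T\ne0$. Each entry of the solution is then the
quotient by $\det T$ of a determinant obtained by adding one row and one
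column to $T$.
\item[(ii)] In \textup{(K)}, normality is equivalent to $\det T\ne0$,
and each entry of $\hK$ is a quotient of the same kind.
\item[(iii)] One choice of $T$ has order exactly
\begin{equation}\label{eq:tstar}
 t_*\coloneqq\dim(E+XS_L)+\dim(H+S_RY)-N-r+h_*,
\end{equation}
where $h_*$ is the rank of $\nu$ on
$\{f\in X:fS_L\in E\}\times\{g\in Y:S_Rg\in H\}$.
\item[(iv)] Suppose that the original normal pair is $E_m,H_m$, that
the four factors have entries in $F_cA$, and that \eqref{eq:dispersion}
holds. Put $n\coloneqq\max\{n_L,n_R\}$. A choice of $T$ based only on
degrees has order at most
\begin{equation}\label{eq:bound}
 k+(p+q)(c+\Delta)\,\omega(n).
\end{equation}
For fixed factors and $\Delta$, this is $\OO(n^{s-1})$ whenever
$s\coloneqq\dim A\ge1$ and $k=\OO(n^{s-1})$.
\end{enumerate}
\end{maintheorem}

In \cite{Manas} one also chooses finite rational enlargements
$W_L\supset E+XS_L$ and $W_R\supset H+S_RY$. The order obtained there is
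\begin{equation}\label{eq:tW}
 t_W\coloneqq\dim W_L+\dim W_R-N-r+h,
\end{equation}
with $h$ the rank of $\nu$ on all of $X\times Y$. Thus $t_*\le t_W$ for
every choice of enlargements, and the statement above contains the Main
construction of \cite{Manas}.

The proof rests on one observation. The pairings $\beta$ and $\hb$ take
the same values on matching lists of polynomials, so their Gram matrices
share a rectangular block. The inverse of the first matrix is known from
the dual bases, and only the border has to be exchanged. This argument
stays inside the polynomial spaces $E,H,X,Y$. It dispenses with the
enlarged rational bases, image constraints, multipliers, recovery maps
and mass factorization used in \cite{Manas}, and its answers are visibly
polynomial. The mass lies entirely in the border, so the growth estimate
needs no bound on its rank.

\subsection*{Relation to previous work and organization}

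The scalar formulas go back to Christoffel~\cite{Christoffel} and
Uvarov~\cite{Uvarov}; Krattenthaler~\cite{Krattenthaler} derives them
from an identity for moment determinants. Matrix, multivariate and
multiple versions are given in \cite{Matrix}, \cite{AM} and
\cite{KV,ManasRojas}, respectively. The nonspectral formulas of
\cite{Matrix} already take perturbed moments as entries, as we do.

The only proof known to us in the present generality is that of
\cite[Section~3]{Manas}. Two specializations in that paper are the
closest antecedents of our argument. Its Section~6.2.2 notes that the
functional equation fixes the pairing on the denominator images, and
eliminates a nonsingular square minor after constructing new dual bases
for it. Its Section~7.1 uses the overlap of the two spaces, and the rank
of the mass on that overlap, for positive symmetric congruences. Here
the shared block may be rectangular and of any rank, and it is never
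inverted. The linear algebra that permits this, Lemma~\ref{lem:border},
is not new in substance. It is a finite-dimensional form, with nonzero
corner blocks, of the passage from one Grushin problem to another in
Sj\"ostrand and Zworski~\cite[Section~3.2]{SZ}. Its extreme cases are
Schur's complement formula and Jacobi's complementary minor identity.
We prove it in full. The only result quoted without proof is the
existence of the Hilbert polynomial, which \cite{Manas} also uses.

Section~\ref{sec:blocks} defines common blocks.
Section~\ref{sec:formulas} proves (i) and (ii) for every common block,
and Section~\ref{sec:orders} proves (iii) and (iv) by choosing two of
them. This completes the proof. Section~\ref{sec:rational} is a
supplement, showing that the particular matrices of \cite{Manas} are an
instance of the same formulas.

\section{Functional equation and common blocks}\label{sec:blocks}

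Substitute $fL_1$ and $R_1g$ in \eqref{eq:pairing}. The mass vanishes
and both arguments of $\widetilde\beta$ become polynomial, which gives
the functional equation
\begin{equation}\label{eq:four}
 \hb(fL_1,R_1g)=\beta(fL_0,R_0g).
\end{equation}
We read it as an equality between parts of two Gram matrices. A
\emph{common block of size $d\times d'$} consists of linearly
independent lists $\ff_0$ in $X$ and $\uu_0$ in $E$, each of length $d$,
and linearly independent lists $\bg_0$ in $Y$ and $\vv_0$ in $H$, each
of length $d'$, such that
\begin{equation}\label{eq:common}
 \hb(\ff_0,\bg_0)=\beta(\uu_0,\vv_0)\eqqcolon G_{00}.
\end{equation}
Empty lists are allowed, and a determinant of order zero equals one.

Complete the four lists to bases $\ff=[\ff_0;\ff_1]$ of $X$,
$\uu=[\uu_0;\uu_1]$ of $E$, $\bg=[\bg_0\ \bg_1]$ of $Y$ and
$\vv=[\vv_0\ \vv_1]$ of $H$; semicolons separate block rows. Let
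$G\coloneqq\beta(\uu,\vv)$. Let $\hG$ be $\hb(\ff,\bg)$, with the $k$
rows $\lambda(\bg)$ appended in (R) and the $k$ columns $\lambda(\ff)$
appended in (L). These square matrices, of orders $N$ and $m$, have the
form
\begin{equation}\label{eq:grams}
 G=\begin{bmatrix}G_{00}&G_{01}\\G_{10}&G_{11}\end{bmatrix},\qquad
 \hG=\begin{bmatrix}G_{00}&B\\C&D\end{bmatrix}.
\end{equation}
Each entry of the border $B,C,D$ is a value of $\lambda$ or, by
\eqref{eq:pairing}, a rational moment plus a mass value.

The inverse of $G$ is part of the original data. Expand the dual
polynomials as
\begin{equation}\label{eq:expand}
 a_l=\vv_0\mathsf a_{l,0}+\vv_1\mathsf a_{l,1},\qquad
 b_l=\mathsf b_{l,0}\uu_0+\mathsf b_{l,1}\uu_1.
\end{equation}
If $\mathsf A$ and $\mathsf B$ collect these coefficient columns and
rows, duality says $\mathsf BG\mathsf A=I_N$. Hence
$G^{-1}=\mathsf A\mathsf B$, that is,
\begin{equation}\label{eq:K}
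 G^{-1}=K=\begin{bmatrix}K_{00}&K_{01}\\K_{10}&K_{11}\end{bmatrix},
 \qquad K_{ij}\coloneqq\sum_{l=1}^N\mathsf a_{l,i}\mathsf b_{l,j}.
\end{equation}

\section{Determinant formulas for polynomials and kernels}
\label{sec:formulas}

All three problems ask for a part of $\hG^{-1}$. We first compute this
inverse from $K$ and the new border, and then read off the answers.

\subsection{Exchanging the border}

\begin{lemma}[Two borders of one block]\label{lem:border}
Let $G,\hG$ be square matrices as in \eqref{eq:grams}, with $G_{00}$ of
size $d\times d'$, and let $K=G^{-1}$, with $K_{00}$ of size
$d'\times d$. The matrix
\begin{equation}\label{eq:T}
 T\coloneqq\begin{bmatrix}K_{11}&-K_{10}B\\CK_{01}&D-CK_{00}B\end{bmatrix}
 \quad\text{has order}\quad t=N+m-d-d',
\end{equation}
and $\det\hG=\pm\det G\,\det T$. If $\det T\ne0$, then
\begin{equation}\label{eq:inverse}
 \hG^{-1}=\begin{bmatrix}K_{00}&0\\0&0\end{bmatrix}
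 +\begin{bmatrix}K_{01}&-K_{00}B\\0&I_{m-d'}\end{bmatrix}T^{-1}
  \begin{bmatrix}-K_{10}&0\\-CK_{00}&I_{m-d}\end{bmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $T$ has $(N-d')+(m-d)$ rows and $(N-d)+(m-d')$ columns.
The first block row of $GK=I$ gives the identity of square matrices
\begin{equation}\label{eq:product}
 \begin{bmatrix}G_{00}&G_{01}&B\\0&I&0\\C&0&D\end{bmatrix}
 \begin{bmatrix}K_{00}&K_{01}&-K_{00}B\\K_{10}&K_{11}&-K_{10}B\\0&0&I\end{bmatrix}
 =\begin{bmatrix}I&0&0\\K_{10}&K_{11}&-K_{10}B\\
   CK_{00}&CK_{01}&D-CK_{00}B\end{bmatrix}.
\end{equation}
Write it as $M_1M_2=M_3$. Expansion along the middle block row gives
$\det M_1=\pm\det\hG$. The other two matrices are block triangular,
with $\det M_2=1/\det G$ and $\det M_3=\det T$. This proves the
determinant identity.

Suppose that $\det T\ne0$. Given $w=[w_0;w_1]\in\CC^d\oplus\CC^{m-d}$, put
\[
 z\coloneqq T^{-1}[-K_{10}w_0;\,w_1-CK_{00}w_0],\qquad
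 [y_0;y_*;y_1]\coloneqq M_2[w_0;z].
\]
Then $M_1[y_0;y_*;y_1]=M_3[w_0;z]=[w_0;0;w_1]$. This says that $y_*=0$
and $\hG[y_0;y_1]=w$. The first and last block rows of $M_2$ now give
\eqref{eq:inverse}.
\end{proof}

\subsection{Both normalized families and the kernel}

For a common block we call $T$ the \emph{reduced matrix}. By
\eqref{eq:K}, it is an explicit sum over the original dual polynomials:
\begin{equation}\label{eq:Tsum}
 T=\begin{bmatrix}0&0\\0&D\end{bmatrix}
 +\sum_{l=1}^N\begin{bmatrix}\mathsf a_{l,1}\\C\mathsf a_{l,0}\end{bmatrix}
  \begin{bmatrix}\mathsf b_{l,1}&-\mathsf b_{l,0}B\end{bmatrix}.
\end{equation}
No moment matrix is inverted in forming it. Define
\[
 \cU\coloneqq\begin{bmatrix}\bg_0K_{01}&\bg_1-\bg_0K_{00}B\end{bmatrix},
 \qquad
 \cV\coloneqq\begin{bmatrix}-K_{10}\ff_0\\\ff_1-CK_{00}\ff_0\end{bmatrix},
 \qquad
 J_k\coloneqq\begin{bmatrix}0_{(t-k)\times k}\\I_k\end{bmatrix}.
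\]
The list $\cU$ of $t$ columns in $Y$ is defined in (R) and (K). The list
$\cV$ of $t$ rows in $X$ is defined in (L) and (K).

\begin{theorem}[Criterion and bordered formulas]\label{thm:formulas}
For every common block, $\det T\ne0$ is equivalent to unique solvability
in \textup{(R)} and \textup{(L)}, and to normality in \textup{(K)}.
The respective answers are
\begin{equation}\label{eq:answers}
 \begin{gathered}
 \widehat a=\cU T^{-1}J_k,\qquad \widehat b=J_k^{\T}T^{-1}\cV,\\
 \hK(P,Q)=\bg_0(P)K_{00}\ff_0(Q)+\cU(P)T^{-1}\cV(Q).
 \end{gathered}
\end{equation}
Each of their entries is a bordered determinant of order $t+1$ divided
by $\det T$.
\end{theorem}

\begin{proof}
With $\widehat a=\bg Z$, problem (R) is the system $\hG Z=[0;I_k]$.
With $\widehat b=Z\ff$, problem (L) is $Z\hG=[0\ I_k]$. Since $\hG$ is
square and $k>0$, either system has exactly one solution if and only if
$\hG$ is invertible. In (K), invertibility of $\hG$ is the definition of
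normality. Lemma~\ref{lem:border} therefore gives the criterion.

The three answers are the last $k$ columns of $\bg\hG^{-1}$, the last
$k$ rows of $\hG^{-1}\ff$, and $\bg(P)\hG^{-1}\ff(Q)$. Insert
\eqref{eq:inverse}, noting that $k\le m-d$ in (R) and $k\le m-d'$ in
(L). This gives \eqref{eq:answers}. Every entry there has the form
$\gamma+xT^{-1}y$, with $x$ a row of $\cU$ or $J_k^{\T}$ and $y$ a column
of $\cV$ or $J_k$. One block row operation shows that
\[
 \gamma+xT^{-1}y=\frac1{\det T}\det\begin{bmatrix}T&y\\-x&\gamma\end{bmatrix}.
 \qedhere
\]
\end{proof}

\subsection{A scalar calculation with an arbitrary mass}

As an illustration, take $A=\CC[z]$, $p=q=1$ and
\[
 L_0=z-\alpha,\qquad L_1=z-\xi,\qquad R_0=z-\alpha',\qquad R_1=z-\xi'.
\]
For $n\ge1$ let $X=\CC[z]_{<n}$ and $Y=E=H=\CC[z]_{\le n}$, and let
$\lambda$ extract the coefficient of $z^n$. By \eqref{eq:four}, the lists
$\ff_0=[z^iL_1]$, $\uu_0=[z^iL_0]$ with $0\le i<n-1$ and
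$\bg_0=[R_1z^j]$, $\vv_0=[R_0z^j]$ with $0\le j<n$ form a common block.
Complete them by $\ff_1=\bg_1=\vv_1=1$ and $\uu_1=[1;z^{n-1}L_0]$.
The expansions \eqref{eq:expand} are then divisions with remainder,
\[
 a_l=R_0a_l^\flat+a_l(\alpha'),\qquad
 b_l=b_l^\flat L_0+b_l(\alpha)+\lambda(b_l)z^{n-1}L_0,
\]
and \eqref{eq:Tsum} becomes
\[
 T=\begin{bmatrix}0&0&0\\0&0&\hb(1,1)\\0&0&0\end{bmatrix}
 +\sum_{l=1}^{n+1}
 \begin{bmatrix}a_l(\alpha')\\\hb(1,R_1a_l^\flat)\\\lambda(a_l)\end{bmatrix}
 \begin{bmatrix}b_l(\alpha)&\lambda(b_l)&-\hb(b_l^\flat L_1,1)\end{bmatrix}.
\]
The order is three for every mass. For $\alpha\ne\xi$ and
$\alpha'\ne\xi'$, the count \eqref{eq:tW} is at least $3+h$.

\section{Determinant orders: overlaps, degrees and support}
\label{sec:orders}

By \eqref{eq:T}, a large common block gives a small determinant. We
exhibit two such blocks. The first uses the overlap of the original and
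transformed spaces; the second uses only degrees. In all three problems
\begin{equation}\label{eq:dims}
 \dim X+\dim Y=m+r=2m-k.
\end{equation}

\begin{proposition}[Exact order from the overlaps]\label{prop:overlap}
There is a common block whose reduced matrix has the order $t_*$ of
\eqref{eq:tstar}.
\end{proposition}

\begin{proof}
Put $Z_L\coloneqq\{f\in X:fS_L\in E\}$ and
$Z_R\coloneqq\{g\in Y:S_Rg\in H\}$. Let $\bg_0$ be a basis of $Z_R$ and
$\ff_0$ a basis of $\{f\in Z_L:\nu(f,Z_R)=0\}$. Set
$\uu_0\coloneqq\ff_0S_L$ and $\vv_0\coloneqq S_R\bg_0$. These lists are
independent because $S_L,S_R$ are invertible, and \eqref{eq:pairing}
gives \eqref{eq:common}. Here $d=\dim Z_L-h_*$ and $d'=\dim Z_R$.
Since $Z_LS_L=E\cap XS_L$ and $S_RZ_R=H\cap S_RY$,
\[
 \dim Z_L=N+\dim X-\dim(E+XS_L),\qquad
 \dim Z_R=N+\dim Y-\dim(H+S_RY).
\]
Together with \eqref{eq:dims}, this gives $N+m-d-d'=t_*$.
\end{proof}

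The two dimensions in \eqref{eq:tstar} are ranks of polynomial
coefficient matrices. Indeed, multiplication by $\det L_1$ and
$\det R_1$ carries the two sums bijectively onto
$(\det L_1)E+X\adj(L_1)L_0$ and $(\det R_1)H+R_0\adj(R_1)Y$.
If $c_L,c_R$ are the numbers of independent constraints that cut out
$XS_L,S_RY$ in those sums, the same count reads
$t_*=c_L+c_R+m-N+h_*$.

For the growth estimate we use the Hilbert polynomial theorem
\cite[Chapter~11]{Kemper}: for all large $j$, the function $H_A(j)$
agrees with a polynomial of degree $s=\dim A$. For $s\ge1$ it implies
$\omega(n)=\OO(n^{s-1})$.

\begin{proposition}[Order from degrees, uniformly in the mass]
\label{prop:degree}
Under the hypotheses of part \textup{(iv)} of the Main construction,
there is a common block, independent of the extension and the mass,
whose reduced matrix has order
\begin{equation}\label{eq:tF}
 t_F\coloneqq2m-qH_A(n_L-\Delta-c)-pH_A(n_R-\Delta-c).
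\end{equation}
This number is at most \eqref{eq:bound}.
\end{proposition}

\begin{proof}
Let $\boldsymbol\phi$ and $\boldsymbol\psi$ be bases of
$(F_{n_L-\Delta-c}A)^{1\times q}$ and $(F_{n_R-\Delta-c}A)^{p\times1}$,
and set
\[
 \ff_0\coloneqq\boldsymbol\phi L_1,\qquad
 \uu_0\coloneqq\boldsymbol\phi L_0,\qquad
 \bg_0\coloneqq R_1\boldsymbol\psi,\qquad
 \vv_0\coloneqq R_0\boldsymbol\psi.
\]
The factors act injectively, so the lists are independent, and
\eqref{eq:four} gives \eqref{eq:common}. Both row lists lie in
$(F_{n_L-\Delta}A)^{1\times q}$. This member of the row flag is contained
in $X$; it therefore has dimension at most $m$ and is contained in
$E_m$ as well. The same argument places the column lists in $Y$ and
$H_m$. Thus we have a common block, and \eqref{eq:T} with $N=m$ gives
\eqref{eq:tF}.

By \eqref{eq:dims} and \eqref{eq:dispersion},
$2m\le k+qH_A(n_L)+pH_A(n_R)$. Finally,
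$H_A(j)-H_A(j-\Delta-c)\le(c+\Delta)\,\omega(n)$ for $j=n_L$ and
$j=n_R$, which gives \eqref{eq:bound}.
\end{proof}

Theorem~\ref{thm:formulas} proves parts (i) and (ii) of the Main
construction, Proposition~\ref{prop:overlap} proves (iii), and
Proposition~\ref{prop:degree}, with $\omega(n)=\OO(n^{s-1})$, proves
(iv). The proof is complete.

For a numerical comparison, take flags for a $2\times3$ pairing on a
conic, with four factors of degree one. Then $c=\Delta=1$ and
$\omega(n)\le2$, so the order is at most $k+20$. The corresponding bound
in \cite[Section~3.3.4]{Manas} is $k+44$.

\section{Rational enlargements as a specialization}\label{sec:rational}

Nothing in this section is needed for the preceding proof. We check that
the particular matrices of \cite{Manas}, of order $t_W$, also come from a
common block. Problems (R) and (K) suffice, since (L) follows by
exchanging the two arguments.

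\subsection{The matrices}

We use the notation of \cite[Section~3.2]{Manas}. Extend the dual bases
to bases $\mathcal B^+$ of $W_L$ and $\mathcal A^+$ of $W_R$, adding
$s_L$ and $s_R$ vectors, and write
$\widetilde\beta(\mathcal B^+,\mathcal A^+)=[I_N\ C_0;\,D_0\ E_0]$.
For $f\in X$ and $g\in Y$ define coordinates by $fS_L=x\mathcal B^+$ and
$S_Rg=\mathcal A^+y$. Let $\Gamma_L=[X_0\ X_p]$ and $\Gamma_R=[Y_0\ Y_p]$
have independent rows, with $x\Gamma_L^{\T}=0$ and $\Gamma_Ry=0$ as the
equations of the two images. Choose $F=[F_0;F_p]$ with $h$ columns,
$H_\nu=[H_0\ H_p]$ and $\eta=[\eta_0\ \eta_p]$ so that
$\nu(f,g)=xFH_\nu y$ and $\lambda(g)=\eta y$.

Theorem~\ref{thm:formulas} uses nothing about $E,H$ except that they are
a normal pair. Replace them by the coordinate spaces of dimension
$N+s_L+s_R+h$ with the following Gram matrix and inverse:
\[
 G^+\coloneqq\begin{bmatrix}I&C_0&0&0\\D_0&E_0&I&0\\0&I&0&0\\0&0&0&I_h\end{bmatrix},
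 \qquad
 K^+\coloneqq\begin{bmatrix}I&0&-C_0&0\\0&0&I&0\\-D_0&I&D_0C_0-E_0&0\\0&0&0&I_h\end{bmatrix}.
\]
The injections $f\mapsto[x\ 0\ xF]$ and $g\mapsto[y;0;H_\nu y]$ carry
$\hb$ to this pairing. Full bases of $X,Y$ and their images $\uu_0,\vv_0$
therefore form a common block with $d=r$ and $d'=m$. Its reduced matrix
is $T=[K_{11};CK_{01}]$, of order $N+s_L+s_R+h-r=t_W$.

The two images are the left kernel and the right kernel, respectively,
of the full-rank matrices
\[
 \Lambda_L\coloneqq\begin{bmatrix}0&-F_0&X_0^{\T}\\0&-F_p&X_p^{\T}\\I&0&0\\0&I&0\end{bmatrix},
 \qquad
 \Lambda_R\coloneqq\begin{bmatrix}0&0&-I&0\\H_0&H_p&0&-I\\Y_0&Y_p&0&0\end{bmatrix}.
\]
Complete the bases so that $\uu_1\Lambda_L=I$ and $\Lambda_R\vv_1=I$.
From $K^+=\vv K\uu$ we get
\begin{equation}\label{eq:plus}
 K^+\Lambda_L=\vv_0K_{01}+\vv_1K_{11},\qquad
 \Lambda_RK^+=K_{10}\uu_0+K_{11}\uu_1.
\end{equation}
With $\eta^+\coloneqq[\eta\ 0\ 0]$, direct multiplication gives
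\[
 \begin{bmatrix}\Lambda_R\\\eta^+\end{bmatrix}K^+\Lambda_L
 =\begin{bmatrix}
 E_0-D_0C_0&F_p-D_0F_0&D_0X_0^{\T}-X_p^{\T}\\
 H_p-H_0C_0&-I_h-H_0F_0&H_0X_0^{\T}\\
 Y_p-Y_0C_0&-Y_0F_0&Y_0X_0^{\T}\\
 \eta_p-\eta_0C_0&-\eta_0F_0&\eta_0X_0^{\T}
 \end{bmatrix},
\]
which is the matrix $\mathbb T_k$ of \cite{Manas}. By \eqref{eq:plus}
and $\eta^+\vv_0=C$, it equals $[K_{11};\,CK_{01}+\eta^+\vv_1K_{11}]$.
It thus arises from $T$ by adding multiples of the upper rows to the last
$k$ rows. This changes neither $\det T$ nor $T^{-1}J_k$, so
$\det\mathbb T_k\ne0$ is again the criterion.

Let $V_*$ be the first two block rows of $K^+\Lambda_L$, and $U_*$ the
first two block columns of $-\Lambda_RK^+$. In (R) we have
$K_{11}T^{-1}J_k=0$, so by \eqref{eq:answers} and \eqref{eq:plus} the
image of $\widehat a$ is $K^+\Lambda_LT^{-1}J_k$. In (K) we have
$T=K_{11}$, so \eqref{eq:inverse} gives
$\diag(\hG^{-1},0)=K-[K_{01};K_{11}]\,T^{-1}[K_{10}\ K_{11}]$, and hence
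$\vv_0\hG^{-1}\uu_0=K^+-K^+\Lambda_LT^{-1}\Lambda_RK^+$. Keeping the
coordinates $x,y$, we obtain the formulas of \cite{Manas}:
\[
 \begin{gathered}
 S_R\widehat a=\mathcal A^+V_*\mathbb T_k^{-1}J_k,\\
 S_R(P)\hK(P,Q)S_L(Q)=\sum_{l=1}^Na_l(P)b_l(Q)
 +\mathcal A^+(P)V_*\mathbb T_0^{-1}U_*\mathcal B^+(Q).
 \end{gathered}
\]

\subsection{Their growth}

Assume the hypotheses of (iv), with $s\ge1$. The degree-based
enlargement of \cite{Manas} is
$W_L=(\det L_1)^{-1}(F_\kappa A)^{1\times q}$, where $\kappa$ exceeds the
largest degree in $E_m+X$ by at most a constant depending on the factors.
Let $\ell$ be the largest integer with $qH_A(\ell)\le m$. Then $E_m$ has
degree at most $\ell+1$, and $n_L\le\ell+\Delta$ by
\eqref{eq:dispersion}; so $\kappa\le\ell+\OO(1)$. Since
$H_A(\ell)\le m\le(p+q)H_A(n)$, the Hilbert polynomial gives
$\ell=\OO(n)$. Consequently $\dim W_L\le m+\OO(n^{s-1})$, and likewise
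for $W_R$. The mass vanishes on the common block of
Proposition~\ref{prop:degree}, so
$h\le(\dim X-d)+(\dim Y-d')=t_F-k$. Substitution in \eqref{eq:tW} gives
$t_W\le k+\OO(n^{s-1})$ for these matrices too.

\section{Conclusions}

A bilateral rational transformation preserves a rectangular block of the
Gram matrix and replaces its border. The rational moments, the mass and
the normalization all enter through that border. The product
\eqref{eq:product} accounts for the criterion, the two polynomial
families and the kernel at once. Under the degree hypotheses, the border
consists of the normalization and a bounded number of degree layers,
which is the reason for the order $\OO(n^{s-1})$.

\end{document}
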